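\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ageing from a Beta integral]
{Ageing from a Beta integral: the REM-like trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that Bouchaud's REM-like trap model ages
according to the generalised arcsine law. The proof averages a renewal
identity over a random time shift and makes one affine change of variables.
It needs no spectral decomposition, no Laplace transform and no limit theorem
for renewal processes or subordinators. It also shows that the arcsine law
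bounds the infinite-volume correlation function from below at all times, and
it yields an explicit error bound. The same computation applies to the model
on a Poisson point process.
\end{abstract}

\maketitle

\section{Introduction}

After a quench, a glassy system responds more and more slowly: the time it
needs to forget its present state grows with the time it has already spent
relaxing. This is called \emph{ageing}. Trap models, proposed by Bouchaud
\cite{Bou} and developed by Bouchaud and Dean \cite{BD}, reduce the
phenomenon to a random walk with heavy-tailed waiting times. The basic
example, the \emph{REM-like trap model}, lives on the complete graph. Its
two-time correlation function converges to a generalised arcsine law. The
same limit was later found in the Glauber dynamics of the Random Energy Model
\cite{BBG} and in many other systems (see \cite{BC}).

This convergence has been proved several times. The original route \cite{BD}
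(see also \cite{Ben,BBG}) leads to a renewal equation in the thermodynamic
limit, and what remains is a case of the Dynkin--Lamperti theorem
\cite{Dyn,Lam}. The standard proof of that theorem \cite[XIV.3]{Fel} computes
the Laplace transform of the renewal measure, deduces the growth of this
measure from Karamata's Tauberian theorem, and takes a weak limit in a
convolution. As far as we know, this has been the shortest route. Bovier and
Faggionato \cite{BF} diagonalise the generator, express the correlation
function as a contour integral, and invert a Laplace transform after analytic
continuation. Ben Arous and \v Cern\'y \cite[Section 5.1]{BC} and Gayrard
\cite{Gay} prove convergence of the clock process and apply an arcsine law to
its limit. Fontes and Mathieu \cite{FM} use a scaling limit of the whole
dynamics and a Tauberian theorem. These later works also reach other time
scales.

The purpose of this note is to remove the asymptotic analysis from the proof.
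We keep the renewal description, but we never determine the growth of the
renewal measure. We use only the identity which says that every time is
preceded by a last renewal. Averaged over a suitable time shift, this identity
produces the arcsine law exactly, and one substitution compares the average
with the correlation function. The only outside inputs are the law of large
numbers, Euler's Beta integral and the basic theorems of Lebesgue integration.

The note has two parts. Section \ref{model} treats the standard model. The
whole proof of the ageing theorem is in Subsection \ref{ageing}, and nothing
after that subsection is needed for it. Section \ref{ppp} treats the Poisson
formulation of \cite{BF}. An appendix recovers the contour integral of
\cite{BF}.

\section{The REM-like trap model}\label{model}

Fix $0<\alpha<1$. The \emph{energy landscape} $\underline E=(E_i)_{i\ge1}$ is
a sequence of independent exponential variables with parameter $\alpha$. The
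rates $x_i:=e^{-E_i}$ are then independent, with law
\[
\nu(dx)=\alpha x^{\alpha-1}\,dx\quad\text{on }(0,1].
\]
Given $\underline E$, let $Y_N$ be the Markov chain on $\{1,\dots,N\}$ that
starts from the uniform distribution and jumps from $i$ to each $j\ne i$ at
rate $x_i/N$. We write $\PP_N$ for its law and study
\[
\Pi_N(t,t_w):=\PP_N\bigl(Y_N(s)=Y_N(t_w)\ \ \forall s\in[t_w,t_w+t]\bigr).
\]
By Euler's formula,
\[
\beta(du):=\frac{\sin(\pi\alpha)}{\pi}\,u^{-\alpha}(1-u)^{\alpha-1}\,du
\]
is a probability measure on $(0,1)$. Let $B$ be a variable with this law. The
symbols $\bP$ and $\bE$ refer to $B$ alone. The main ageing result of
\cite{BF}, Proposition 2.8 there, states that for almost all $\underline E$
and all $\theta>0$
\begin{equation}\label{goal}
\lim_{t_w\uparrow\infty}\lim_{N\uparrow\infty}\Pi_N(\theta t_w,t_w)
=A(\theta):=\frac{\sin(\pi\alpha)}{\pi}
\int_{\frac{\theta}{1+\theta}}^1u^{-\alpha}(1-u)^{\alpha-1}\,du .
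\end{equation}
Note that $A(t/t_w)=\bP(t/B\le t+t_w)$.

The proof concerns the tail of the waiting time at a random site,
\[
F(v):=\int_0^1e^{-xv}\,\nu(dx)\quad(v\ge0),\qquad F(v):=0\quad(v<0).
\]
Convolution with the renewal measure turns $F$ into the constant $1$, and it
turns $F(t+\cdot)$ into the correlation function. It is therefore enough to
approximate $F(t+\cdot)$ by a mixture of delayed copies of $F$. The right
delay turns out to be $t/B-t$.

\subsection{Ageing behaviour of $\Pi_N(t,t_w)$}\label{ageing}

The first step is the usual renewal description \cite{BD,Ben}, whose proof we
include.

\begin{prop}\label{limit}
There is a non-random, locally finite measure $U$ on $[0,\infty)$ such that
\begin{equation}\label{one}
\int F(s-r)\,U(dr)=\mathbf 1_{\{s\ge0\}}\qquad\forall s\in\mathbb R,
\end{equation}
and such that, for almost all $\underline E$ and all $t,t_w\ge0$,
\begin{equation}\label{Pi}
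\lim_{N\uparrow\infty}\Pi_N(t,t_w)=\Pi(t,t_w)
:=\int_{[0,t_w]}F(t+t_w-r)\,U(dr).
\end{equation}
\end{prop}

\begin{proof}
Realise $Y_N$ as follows. At site $i$ it waits an exponential time of rate
$x_i$, and then it \emph{updates} its position to a uniform site, possibly $i$
itself. Count time $0$ as an update. The successive sites are independent and
uniform, so the gaps between updates are i.i.d., with tail and density
\[
F_N(v)=\frac1N\sum_{j\le N}e^{-x_jv},\qquad
f_N(v)=\frac1N\sum_{j\le N}x_je^{-x_jv}.
\]
Put $U_N(dr):=\delta_0(dr)+\sum_{k\ge1}f_N^{*k}(r)\,dr$. Decomposing according
to the last update in $[0,t_w]$, the probability of no update in
$(t_w,t_w+t]$ is
\begin{equation}\label{Q}
Q_N(t,t_w)=\int_{[0,t_w]}F_N(t+t_w-r)\,U_N(dr).
\end{equation}
Clearly $Q_N(0,t_w)=1$. Moreover $0\le\Pi_N-Q_N\le1/N$, because the first
update after $t_w$ moves the chain with probability $1-1/N$.

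By the law of large numbers, the empirical law of $x_1,\dots,x_N$ almost surely
converges weakly to $\nu$. On this event $F_N\to F$ and $f_N\to f:=-F'$ at
every point of $[0,\infty)$. Since $f_N\le1$, we have
$f_N^{*k}(r)\le r^{k-1}/(k-1)!$. Dominated convergence in \eqref{Q} gives
$Q_N\to\Pi$, with $U(dr):=\delta_0(dr)+\sum_{k\ge1}f^{*k}(r)\,dr$. This proves
\eqref{Pi}, and the case $t=0$ proves \eqref{one}.
\end{proof}

Next observe that
\[
L(v):=v^\alpha F(v)=\alpha\int_0^vy^{\alpha-1}e^{-y}\,dy\qquad(v\ge0)
\]
increases to a finite limit $L_\infty$. Hence
$\eps(v):=1-\bE L(vB)/L_\infty$ decreases from $1$ to $0$.

\begin{lemma}\label{key}
Fix $t>0$ and let $G(v):=\bE F(t+v-t/B)$. Then $G(v)=0$ for $v\le0$, and
\[
0\le F(t+v)-G(v)\le\eps(v)F(t+v)\qquad\forall v\ge0.
\]
\end{lemma}

\begin{proof}
For $v\le0$ the claims follow from $B<1$ and $\eps(0)=1$. Let $v>0$. In
$G(v)=\int F(t+v-t/u)\,\beta(du)$ only $u\ge t/(t+v)$ contributes, so we
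substitute $u=(t+vb)/(t+v)$ with $0<b<1$. Then $t+v-t/u=vb/u$, and
\[
F(vb/u)\,u^{-\alpha}=(vb)^{-\alpha}L(vb/u),\qquad
(1-u)^{\alpha-1}du=\Bigl(\frac v{t+v}\Bigr)^{\alpha}(1-b)^{\alpha-1}db.
\]
Multiplying these two identities gives
\begin{equation}\label{subst}
G(v)=(t+v)^{-\alpha}\int_0^1L(vb/u)\,\beta(db).
\end{equation}
Since $b\le u\le1$, we have $L(vb)\le L(vb/u)\le L(t+v)$. Therefore
\[
F(t+v)\ge G(v)\ge(1-\eps(v))\,L_\infty(t+v)^{-\alpha}
\ge(1-\eps(v))\,F(t+v).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For all $t,t_w>0$,
\begin{equation}\label{bound}
0\le\Pi(t,t_w)-A(t/t_w)\le\delta(t)
:=\sup_{v\ge0}\frac{\eps(v)F(t+v)}{F(v)},
\end{equation}
and $\delta(t)\to0$ as $t\uparrow\infty$. In particular, for almost all
$\underline E$, \eqref{goal} holds for all $\theta>0$.
\end{theorem}

\begin{proof}
Take $s=t+t_w-t/B$ in \eqref{one} and average over $B$. By Tonelli's theorem,
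\begin{equation}\label{avg}
\int_{[0,t_w]}G(t_w-r)\,U(dr)=\bP(t/B\le t+t_w)=A(t/t_w).
\end{equation}
Lemma \ref{key} gives $0\le F(t+v)-G(v)\le\delta(t)F(v)$ for $v\ge0$. Put
$v=t_w-r$ and integrate against $U(dr)$ over $[0,t_w]$. By \eqref{Pi},
\eqref{avg} and \eqref{one}, the result is \eqref{bound}.

Both $\eps$ and $F$ decrease on $[0,\infty)$. Treating $v\ge K$ and $v<K$
separately, we find $\delta(t)\le\max\{\eps(K),\,F(t)/F(K)\}$ for every $K>0$.
Let $t\uparrow\infty$ and then $K\uparrow\infty$.
\end{proof}

\noindent{\bf Remark.} For the pure power $F(v)=v^{-\alpha}$, formula
\eqref{subst} reads $G(v)=F(t+v)$. This identity is classical. It is the
one-sided form of M.~Riesz's balayage formula, and it expresses that a stable
subordinator of index $1-\alpha$ first passes the level $t$ at a point
distributed as $t/B$ (see \cite[Chapter III]{Ber}). Convolving an equation with
a second kernel, as in \eqref{avg}, is Abel's method for his integral equation.
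Kevei \cite[Step 5]{Kev} recently used such a convolution to compare two
solutions of a renewal identity, in order to deduce regular variation of the
tail from the growth of the renewal function. We have not found in the
literature the use of these tools to prove the arcsine law as above.

\subsection{Speed of convergence}

Rates in the Dynkin--Lamperti theorem have been derived from asymptotic
expansions of renewal sequences and potential densities \cite{MT,Ser}. For the
present model a rate can be read off from \eqref{bound}.

\begin{prop}\label{rate}
For all $t,t_w>0$,
\[
0\le\Pi(t,t_w)-A(t/t_w)\le6\,t^{-\min(\alpha,1-\alpha)}.
\]
\end{prop}

\begin{proof}
We may assume $t\ge1$. For $0<z\le1$, the substitution $u=zb$ and the bound
$(1-zb)^{\alpha-1}\le(1-b)^{\alpha-1}$ give $\bP(B\le z)\le z^{1-\alpha}$. This
also holds for $z>1$. Hence, for $v>0$,
\[
L_\infty\eps(v)=\alpha\int_0^\infty y^{\alpha-1}e^{-y}\,\bP(B\le y/v)\,dy
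\le v^{\alpha-1}.
\]
As $L_\infty=\Gamma(1+\alpha)\le1$, it follows that
$L_\infty\eps(v)\le2(1+v)^{\alpha-1}$ for all $v\ge0$. Also
$F(t+v)\le L_\infty(t+v)^{-\alpha}$, and
$F(v)\ge F(1+v)\ge L(1)(1+v)^{-\alpha}$ with $L(1)\ge1/e$. Thus
\[
\delta(t)\le2e\,\sup_{v\ge0}\,(1+v)^{2\alpha-1}(t+v)^{-\alpha}.
\]
The supremum is at most $t^{-\alpha}$ if $\alpha\le1/2$. If $\alpha>1/2$, it is
at most $t^{\alpha-1}$, because $1+v\le t+v$.
\end{proof}

\section{The REM-like trap model on a Poisson point process}\label{ppp}

Following \cite[Section 4]{BF}, let now $E_1>E_2>\cdots$ be the points of a
Poisson process on $\mathbb R$ with intensity $\alpha e^{-\alpha E}dE$, and put
$y_j:=e^{-E_j}$. Given a threshold $E$ and a time unit $\tau_0>0$, consider the
chain of Section \ref{model} with $N=\#\{j:E_j\ge E\}$ sites and rates
$x_j=\tau_0y_j$. Denote its correlation function by $\Pi_E$. The next two
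limits are the ageing statements of \cite[Propositions 4.4 and 4.6]{BF}.

\begin{prop}\label{poisson}
For almost all $\underline E$ the following hold.
\begin{itemize}
\item[(i)] If $\tau_0=e^E$, then
$\lim_{t_w\uparrow\infty}\lim_{E\downarrow-\infty}\Pi_E(\theta t_w,t_w)
=A(\theta)$ for all $\theta>0$.
\item[(ii)] $\lim_{\tau_0\downarrow0}\lim_{E\downarrow-\infty}\Pi_E(t,t_w)
=A(t/t_w)$ for all $t,t_w>0$.
\end{itemize}
\end{prop}

The function $n(y):=\#\{j:y_j\le y\}$ is a rate one Poisson process evaluated
at $y^\alpha$. So, almost surely, $n$ vanishes near $0$ and
$n(y)/y^\alpha\to1$ as $y\uparrow\infty$. We fix such a landscape.

\subsection{$\tau_0=e^E$}

The rates lie in $(0,1]$, and their empirical distribution function
$n(xe^{-E})/n(e^{-E})$ converges to $x^\alpha$. The proof of Proposition
\ref{limit} used nothing else about the landscape. Hence $\Pi_E\to\Pi$, and (i)
follows from Theorem \ref{main}.\qed

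\subsection{$\tau_0\downarrow0$ after $E\downarrow-\infty$}

Changing $\tau_0$ only rescales time. We therefore take $\tau_0=1$ and show that
$\lim_{E\downarrow-\infty}\Pi_E(t,t_w)$ exists, and that its ratio to
$A(t/t_w)$ tends to $1$ as $t+t_w\downarrow0$.

Formula \eqref{Q} and the two statements after it hold for any positive rates.
Put $S_N:=NF_N$ and $V_N:=U_N/N$, so that $S_N*V_N=1$ on $[0,\infty)$. For $v>0$,
\[
S_N(v)\uparrow S(v):=\sum_{j\ge1}e^{-y_jv}=\int_0^\infty e^{-z}\,n(z/v)\,dz .
\]
Since $n(y)/y^\alpha$ is bounded, so is $\widetilde L(v):=v^\alpha S(v)$, and
$\widetilde L(v)\to\Gamma(1+\alpha)$ as $v\downarrow0$ by dominated
convergence. Set $S:=0$ on $(-\infty,0]$.

We first let $N\uparrow\infty$. For $M\ge N$ and $s\ge0$,
\[
V_N([0,s])=(S_M*V_M*V_N)(s)\ge(S_N*V_N*V_M)(s)=V_M([0,s]).
\]
Moreover, $S_N*V_N=1$ implies $V_N([s-h,s])\le1/S_N(h)$ for $h>0$, and
$S(h)\to\infty$ as $h\downarrow0$. Hence $V_N([0,s])$ decreases to $V([0,s])$
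for all $s$, where $V$ is a measure without atoms. As $S_N\to S$ uniformly on
$[t,\infty)$, \eqref{Q} gives
\[
\lim_{E\downarrow-\infty}\Pi_E(t,t_w)=\widetilde\Pi(t,t_w)
:=\int_{[0,t_w]}S(t+t_w-r)\,V(dr).
\]
Integrating $S_N*V_N=1$ yields $\int_0^sS_N(s-r)V_N([0,r])\,dr=s$. By dominated
convergence the same holds for $S$ and $V$, so $S*V=1$ almost everywhere on
$(0,\infty)$.

Now put $\widetilde G(v):=\bE S(t+v-t/B)$. Since $B$ has a density,
\eqref{avg} holds with $\widetilde G,V$ in place of $G,U$. The change of
variables \eqref{subst} holds with $\widetilde G,\widetilde L$ in place of
$G,L$. It shows that
\[
\rho^{-1}\le\frac{\widetilde G(v)}{S(t+v)}\le\rho\quad(0<v\le t_w),
\qquad\text{where}\quad
\rho:=\frac{\sup_{(0,t+t_w]}\widetilde L}{\inf_{(0,t+t_w]}\widetilde L}.
\]
Integration against $V$ gives
$\rho^{-1}\le A(t/t_w)/\widetilde\Pi(t,t_w)\le\rho$. Since $\rho\to1$ as
$t+t_w\downarrow0$, this proves (ii).\qed

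\appendix

\section{Complex integral representation}

In \cite[Proposition 2.5]{BF} the limit $\Pi$ is described by
\begin{equation}\label{contour}
\Pi(t,t_w)=\frac1{2\pi i}\int_\gamma e^{-t_w\lambda}R(\lambda)\,d\lambda,
\qquad
R(\lambda):=\frac{\int e^{-xt}(\lambda-x)^{-1}\,\nu(dx)}
{\lambda\int(\lambda-x)^{-1}\,\nu(dx)},
\end{equation}
where $\gamma$ is a positively oriented loop around $[0,1]$. We have not used
this formula, but it too follows from Proposition \ref{limit}.

The integral in the denominator has non-zero imaginary part for non-real
$\lambda$, and an integrand of constant sign for real $\lambda\notin[0,1]$. So
$R$ is holomorphic off $[0,1]$, and it vanishes at infinity. For large
$\omega>0$, the Laplace transform in $t_w$ of the contour integral in
\eqref{contour} is therefore
\[
\frac1{2\pi i}\int_\gamma\frac{R(\lambda)}{\lambda+\omega}\,d\lambda=-R(-\omega).
\]
On the other hand, with $\widehat U(\omega):=\int e^{-\omega r}\,U(dr)$,
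\eqref{one} and \eqref{Pi} give
\[
\widehat U(\omega)\int\frac{\nu(dx)}{\omega+x}=\frac1\omega,\qquad
\int_0^\infty e^{-\omega s}\,\Pi(t,s)\,ds
=\widehat U(\omega)\int\frac{e^{-xt}\,\nu(dx)}{\omega+x}=-R(-\omega).
\]
Both sides of \eqref{contour} are continuous in $t_w$, so they coincide.

\end{document}
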